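\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}[section]

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\rm A}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\Out}{{\rm Out}}

\begin{document}

\title{On flag-transitive point-imprimitive $2$-$(v,k,\lambda)$ designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $2$-$(v,k,\lambda)$ designs with a flag-transitive, point-imprimitive group of automorphisms. We show that, with at most finitely many exceptions over all values of $\lambda$ together, each point lies in at most $\lambda(\lambda+1)$ blocks, and hence $k\leq\lambda(\lambda+1)$ and $v\leq\lambda^2(\lambda+2)$. These bounds were known for symmetric designs. In general the best bounds, due to Devillers and Praeger, had degrees $3$ and $6$ in $\lambda$. We also prove that the designs with $\lambda>3$ a Fermat prime, left open in Montinaro's work on prime $\lambda$, do not exist.
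\end{abstract}

\section{Introduction}

A \emph{$2$-$(v,k,\lambda)$ design} $\D$ consists of $v$ \emph{points} and a set of $b$ subsets of size $k$, called \emph{blocks}, such that any two points lie in exactly $\lambda$ blocks. We always assume $2<k<v$. Every point lies in the same number $r$ of blocks, and $\D$ is \emph{symmetric} when $r=k$. A group $G$ of automorphisms of $\D$ is \emph{flag-transitive} if it is transitive on the incident point-block pairs, and \emph{point-imprimitive} if it preserves a nontrivial partition of the points.

By a theorem of Higman and McLaughlin~\cite{HM}, no group has both properties when $\lambda=1$. For $\lambda=2$, Devillers, Liang, Praeger and Xia~\cite[Theorem~1.1]{DLPX} showed that such a group exists for just two designs, both with $(v,k)=(16,6)$. Davies~\cite{Dav} had proved that each value of $\lambda$ allows only finitely many designs, and Devillers and Praeger~\cite{DP1} made this explicit:
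\[
k\leq 2\lambda^2(\lambda-1),\qquad v\leq\big(2\lambda^2(\lambda-1)-2\big)^2 .
\]
They asked for better polynomial bounds~\cite[Question~1]{DP1}, and went on to classify the examples with $\lambda\leq4$~\cite{DP1,DP2}. For symmetric designs, O'Reilly Regueiro~\cite{Reg} obtained the much stronger bound $k\leq\lambda(\lambda+1)$. Our first result removes the symmetry assumption, apart from finitely many possible designs.

\begin{theorem}\label{Th1}
There are only finitely many $2$-$(v,k,\lambda)$ designs, over all values of $\lambda$, that satisfy $r>\lambda(\lambda+1)$ and admit a flag-transitive point-imprimitive group. Hence there is a constant $\lambda_0$ such that every design with $\lambda\geq\lambda_0$ admitting such a group satisfies
\[
k\leq r\leq\lambda(\lambda+1)\qquad\text{and}\qquad v\leq\lambda^2(\lambda+2).
\]
\end{theorem}

In particular $k=O(\lambda^2)$ and $v=O(\lambda^3)$ without exception. The divisibility conditions of~\cite{DP1} cannot give this, since for every $\lambda\geq3$ they are satisfied by $k=\lambda^2(\lambda+1)$ and $r=\lambda(\lambda+1)^2$, with parts of size $(\lambda+1)^2+1$. Our proof uses the classification of finite simple groups.

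We conjecture that there are no exceptions at all. We do not prove this, and we have not computed $\lambda_0$. There are no exceptions with $\lambda\leq4$ by~\cite{DLPX,DP1,DP2}, and all three inequalities are equalities for the known examples with parameters $(16,6,2)$, $(45,12,3)$ and $(96,20,4)$. We make no claim of sharpness for large $\lambda$; indeed $k=r=\lambda(\lambda+1)$ is impossible for $\lambda>4$ by~\cite{M1}.

In another direction, Montinaro~\cite[Theorem~1.1]{M2} extended \cite[Theorem~1.1]{DLPX} to prime $\lambda$. His list consists of the two $2$-$(16,6,2)$ designs, one $2$-$(45,12,3)$ design, and a family of parameter sets attached to Fermat primes, for which the existence question is deferred to later work. Our second result eliminates this family.

\begin{theorem}\label{Th2}
Let $\lambda=q+1>3$ be a Fermat prime. Then no $2$-$(q^2(q+2),q(q+1),\lambda)$ design admits a flag-transitive point-imprimitive group.
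\end{theorem}

Thus only the three known designs remain on Montinaro's list. We note that the arXiv version of~\cite{M2} has the standing assumption $v\leq2\lambda^2(\lambda-1)$, quoted from~\cite{DP1}, where that bound is proved for $k$. Theorem~\ref{Th1} supplies it for $v$, with at most finitely many exceptions. Neither of our theorems depends on~\cite{M2}.

After some preliminaries in Section~\ref{sec2}, we prove Theorem~\ref{Th1} in Section~\ref{sec3} and Theorem~\ref{Th2} in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is flag-transitive on $\D$ and preserves a partition $\Sigma$ of the points into $d>1$ parts of size $c>1$. We fix a flag $(\alpha,B)$ and let $\Delta$ be the part containing $\alpha$. We write $K$ for the kernel of $G$ on $\Sigma$, $G_{(\Delta)}$ for the pointwise stabiliser of $\Delta$, and $B^\Sigma$ for the set of parts meeting $B$. Put
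\[
\rho=\frac r\lambda=\frac{v-1}{k-1},\qquad a=\frac{r}{\gcd(r,\lambda)},\qquad \ell=|B\cap\Delta|,\qquad m=|B^\Sigma| .
\]
Thus $a$ is the numerator of $\rho$. Recall that $bk=vr$ and $k\leq r$.

\begin{lemma}[{\cite[Section~2]{DP1}}]\label{param}
There are positive integers $x$ and $y=\ell-1$ such that $xy<\lambda$ and
\[
c=1+\rho y,\qquad d=1+\rho x,\qquad k=\ell m=\ell+xc=x+1+yd .
\]
\end{lemma}

Put $\sigma=x+y+1$, so that $k=\sigma+y(d-1)$. The lemma gives
\begin{equation}\label{gcds}
m>d/2,\qquad \ell\mid xc,\qquad \gcd(m,d)\mid x+1,\qquad \gcd(m,d-1)\mid\sigma .
\end{equation}
Since $k$ divides $vr$, which divides $cda\lambda$, it also gives
\begin{equation}\label{kbound}
k\leq\lambda\ell\,\gcd(x+1,d)\gcd(\sigma,a).
\end{equation}

Call a transitive group \emph{$a$-divisible} if $a$ divides all its nontrivial subdegrees. The count in the next lemma goes back to Davies~\cite{Dav}, and the lemma after it uses a variant of the quotient design of Camina and Zieschang~\cite{CZ}.

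\begin{lemma}\label{adiv}
The groups $G_\Delta^\Delta$ and $G^\Sigma$ are $a$-divisible. An $a$-divisible group of degree less than $(a+1)^2$ is primitive.
\end{lemma}

\begin{proof}
For a $G_\alpha$-orbit $\Gamma\neq\{\alpha\}$ on points we have $\lambda|\Gamma|=r|B\cap\Gamma|$, so $a$ divides $|\Gamma|$. Hence $G_\Delta^\Delta$ is $a$-divisible and $c\equiv1\pmod a$. If $G_\Delta$ has an orbit of length $s$ on $\Sigma\setminus\{\Delta\}$, then $a\mid cs$, so $a\mid s$. Finally, in an imprimitive $a$-divisible group both the size and the number of the parts are congruent to $1$ modulo $a$.
\end{proof}

\begin{lemma}\label{kernel}
Let $\omega=m/\gcd(m,ad)$ and $t=|K_\alpha:K_{\alpha B}|$. If $K$ is transitive on $\Delta$, then
\[
a\omega \text{ divides } |G_\Delta^\Sigma|,\qquad a\omega t\text{ divides } r,\qquad |G^\Sigma:G_B^\Sigma|\leq dr/m .
\]
\end{lemma}

\begin{proof}
The $K$-orbits on blocks have a common length $\mu=ct/\ell_0$, where $\ell_0=|K_B:K_{\alpha B}|$ divides $\ell$. The $cr/\ell$ blocks meeting $\Delta$ fall into $r_1=r\ell_0/(\ell t)$ such orbits, which are permuted transitively by $G_\Delta^\Sigma$. So $r_1$ divides $|G_\Delta^\Sigma|$ and $r_1t$ divides $r$. The $c^2\lambda/\ell^2$ blocks meeting two given parts fall into $r_1c/(\ell\rho)$ orbits, and as $\gcd(a,c)=1$ this gives $a\mid r_1$. The total number of orbits is $|G^\Sigma:G_B^\Sigma|=dr_1/m$, so $\omega$ divides $r_1/a$.
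\end{proof}

We need the following known facts about a nonabelian simple group $T$ and a prime $p$. Implied constants are absolute.

\begin{lemma}\label{facts}
\begin{enumerate}[\rm(i)]
\item If $T$ has a subgroup of index $\nu>1$, then $|\Out(T)|=O(\log\nu)$ {\rm(see \cite{GMP})}.
\item If $T$ is of Lie type in characteristic other than $p$ and has a nontrivial projective representation of degree $n$ in characteristic $p$, then $\log|T|=O(\log^2n)$ {\rm\cite{LS}}.
\item For large $j$, the only nontrivial irreducible projective representation of $\A_j$ of degree less than $j^{3/2}$ is on the fully deleted permutation module, of dimension $j-1$ or $j-2$ {\rm\cite{Jam,Wag}}.
\item If $T$ is of Lie type in characteristic $p$, then a proper subgroup of index coprime to $p$ lies in a proper parabolic subgroup {\rm(see \cite[Lemma~2.3]{Saxl})}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{large}
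Let $L$ be almost simple with socle $T$ of Lie type over $\F_q$, of characteristic $p$. Let $H$ be a core-free maximal subgroup of index $\nu$ with $H\cap T$ not parabolic. Consider the following cases, up to automorphisms of $T$, regarding ${\rm PSp}(4,q)$ and $\PSL^\pm(4,q)$ as orthogonal groups where necessary.
\begin{enumerate}[\rm(1)]
\item $T$ is classical of dimension $n$, and $H$ is the stabiliser of a nondegenerate $i$-space or a nonsingular $1$-space, or (for linear $T$) of a pair of complementary subspaces of dimensions $i$ and $n-i$. Here $i<n/2$.
\item $(T,H\cap T)=(\Sp(2n,q),{\rm O}^\eps(2n,q))$ with $q$ even and $n\geq2$, or $(G_2(q),\SL^\eps(3,q).2)$.
\item $(T,H\cap T)$ is in Table~$\ref{tab}$.
\end{enumerate}
If $T$ has bounded rank and $q$ is large, then one of {\rm(1)--(3)} holds, or
\begin{equation}\label{smallH}
|H|<\nu^{3/2-\eta}\qquad\text{and}\qquad |H|_{p'}<\nu^{4/5-\eta},
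\end{equation}
where $\eta>0$ depends only on the bound for the rank. If $T$ is classical of dimension $n\to\infty$ and $\nu\leq q^{O(n)}$, then {\rm(1)} holds with $i$ bounded, or {\rm(2)} holds.
\end{lemma}

\begin{proof}
We may assume $|H\cap T|^3\geq|T|$. Alavi and Burness~\cite[Theorems~4, 5 and~7]{AB} list all such pairs, and the last assertion is immediate from their list. In bounded rank, \eqref{smallH} holds for subgroups of bounded order, and for subfield subgroups and their twisted forms. Every other entry comes from a reductive subgroup, of dimension $\delta$ and rank $\kappa$ say, of an algebraic group of dimension $D$. Up to factors $q^{o(1)}$ we have $|H|=q^\delta$, $|H|_{p'}=q^{(\delta+\kappa)/2}$ and $\nu=q^{D-\delta}$, with $q^{1/2}$ in place of $q$ for Suzuki and Ree groups. So \eqref{smallH} holds unless $5\delta\geq3D$ or $13\delta+5\kappa\geq8D$. The entries satisfying one of these inequalities all occur in (1)--(3). Note that triality takes the subgroups of types $\GL^\pm_4$ and $B_3$ in $\POm^+(8,q)$ to case~(1).
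\end{proof}

\begin{table}[ht]
\centering
\caption{Here $\nu=P(q)/z$. For $\eps=-$, replace $q$ by $-q$ in $P$ and $R$. The $\Phi_i$ are cyclotomic polynomials, and $R$ is used in Proposition~\ref{AS}.}\label{tab}
\medskip
\begin{tabular}{l|l|l|c|l}
\hline
$T$&Type of $H$&$P(q)$&$z$ divides&$R$\\
\hline
$\Omega(7,q)$, $\Sp(6,q)$&$G_2$&$q^3(q^4-1)$&$2$&$1$\\
$\PSL^\eps(6,q)$&$C_3$&$q^6(q^5-1)(q^3-1)$&$3$&$\Phi_2^3\Phi_6$\\
$F_4(q)$&$B_4$&$q^8(q^8+q^4+1)$&$1$&$\Phi_8$\\
$E_6^\eps(q)$&$F_4$&$q^{12}(q^5-1)(q^9-1)$&$3$&$\Phi_6^2\Phi_8\Phi_{12}$\\
$E_6^\eps(q)$&$D_5^\eps T_1$&$q^{16}(q^8+q^4+1)(q^9-1)/(q-1)$&$1$&$\Phi_5\Phi_8$\\
\hline
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{Th1}}\label{sec3}

If $\rho\leq\lambda+1$, then $k\leq r\leq\lambda(\lambda+1)$ and $v=1+\rho(k-1)\leq\lambda^2(\lambda+2)$. It therefore suffices to derive a contradiction from the following hypothesis, which is in force throughout this section.

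\begin{hypothesis}\label{H}
The triple $(\D,G,\Sigma)$ runs through an infinite sequence in which the designs are pairwise non-isomorphic and $\rho>\lambda+1$.
\end{hypothesis}

Since $v<\rho k\leq\rho r$, Lemma~\ref{param} gives
\begin{equation}\label{sizes}
xy<\rho-2,\qquad \rho\leq a<c,d<\rho^2,\qquad cd<\rho^3,\qquad b<\rho^3 .
\end{equation}
In particular $\rho\to\infty$, and $G_\Delta^\Delta$ and $G^\Sigma$ are primitive by Lemma~\ref{adiv}. We pass to subsequences without comment. A quantity is \emph{small} if it is at most $\rho^{o(1)}$, and a group is small if its order is. We write $U\preceq V$ if $U/V$ is small, and $U\ll V$ if $U/V$ is bounded. By~\eqref{sizes},
\begin{equation}\label{border}
a\preceq d^{1/2}\quad\text{implies}\quad c\preceq a .
\end{equation}
We also use the following elementary facts about a prime $p$:
\begin{equation}\label{powers}
\gcd(p^e-1,p^i-1)<\max(p^e,p^i)^{1/2}\ \text{ if }e\neq i,\qquad \gcd(p^e-1,p^i+1)\leq p^{e/2}+1 .
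\end{equation}

We first show that $\omega$ is large. By Lemma~\ref{kernel} this makes $t$ much less than $a$, which links the groups $G_\Delta^\Delta$ and $G^\Sigma$. We then describe these two groups and show that no pair of them is compatible.

\subsection{Arithmetic restrictions}

For prime $\lambda$, the greatest common divisors in the next lemma also appear in~\cite[Section~3]{M2}.

\begin{lemma}\label{omega}
Let $s=\min(x,y)$ and $\omega_0=m/\gcd(m,d(d-1))$. Then
\[
\omega\gg\rho^{1/3},\qquad\omega\gg s,\qquad\omega\gg(\rho s)^{1/4},\qquad a\omega\gg d^{4/5}.
\]
If $x\leq y$, then also $\omega_0\gg\rho^{1/3}$.
\end{lemma}

\begin{proof}
Clearly $\omega\geq\omega_0$, and \eqref{gcds} gives $\omega_0\geq m/((x+1)\sigma)>\rho/(4\sigma)$. Next,
\[
\ell(d-1-m)=d-1-\sigma=x(\rho-1)-y-1>0 .
\]
So $\gcd(m,d-1)<d/\ell$, and $\omega_0>\ell m/((x+1)d)>y/(x+1)$.

Modulo $\gcd(m,d)$ we have $x\equiv-1$ and $\ell+xc\equiv0$, so $c\equiv\ell\equiv\sigma+1$. Also $\gcd(m,a)$ divides both $c-1$ and $\sigma$. As $a$ and $d$ are coprime, $\gcd(m,ad)$ divides $c-1-\sigma=y(\rho-1)-x-1>0$. Hence $\omega>m/c>x/(y+1)$.

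Put $S=\max(x,y)$. We have shown that $\omega\gg\rho/S$ and $\omega\gg S/s$, and that the same holds for $\omega_0$ if $x\leq y$. Since $sS<\rho$, we have $\rho/S>s$ and
\[
(\rho/S)^2(S/s)>\rho,\qquad(\rho/S)^3(S/s)>\rho s,\qquad(\rho/S)^2(S/s)^3>S^4/\rho .
\]
The last inequality gives $(\rho\omega)^5\gg(\rho S)^4\gg d^4$, and the others give the remaining assertions.
\end{proof}

\begin{lemma}\label{ONS}
Each of $G_\Delta^\Delta$ and $G^\Sigma$ is almost simple, or is affine with point stabiliser a primitive linear group.
\end{lemma}

\begin{proof}
Suppose one of them preserves a product structure $\Gamma^j$, with $j\geq2$ and $w=|\Gamma|\geq2$. Then $a\mid j(w-1)$, and $w^j<a^2$ forces $j=2$ and $a=2(w-1)$. Let $z$ be the one of $x,y$ that corresponds to this group, so that $w^2=1+\rho z$. Writing $\rho=a/h$, we get $z=h(a+4)/4>h^2\rho/4$. Since $xy<\rho$, it follows that $h=1$, $a=4(z-1)$, $w=2z-1$, and the other of $x,y$ is at most $3$.

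If $z=y$, then $c=(2y-1)^2\equiv9\pmod\ell$, and $\ell\mid xc$ gives $\ell\leq27$, contrary to $\rho\to\infty$. If $z=x$, then $\gcd(x+1,d)\leq9$ and $\gcd(\sigma,a)\leq4(\ell+1)\leq20$. So \eqref{kbound} gives $k\ll\lambda$, whereas $k>\rho x\gg\rho^2$.

This also excludes affine groups with an imprimitive linear stabiliser. By the O'Nan--Scott theorem, only the simple diagonal type remains, with socle $T^j$ and degree $|T|^{j-1}$. Here some nontrivial subdegree is at most $j|T|$, so $j\leq3$. As $a$ is coprime to $|T|$, it divides $6|\Out(T)|$, which is small by Lemma~\ref{facts}(i). This is a contradiction.
\end{proof}

\subsection{The induced primitive groups}

The arguments here are in the spirit of those of Liebeck~\cite{Lie98} and Saxl~\cite{Saxl} for linear spaces, and several of the subdegrees below are used in~\cite{Saxl}.

\begin{lemma}\label{linear}
Let $V$ be an $\F_p$-space with $|V|\in\{c,d\}$. Let $L\leq\GL(V)$ be a primitive irreducible group all of whose orbits on nonzero vectors have length divisible by $a$. Then $V=\F_q^n$ for some $q$ and $n$, and $L\leq{\rm\Gamma L}(n,q)$ has normal subgroups $Z$ and $E$ such that
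\begin{enumerate}[\rm(i)]
\item $Z\leq\F_q^*$, and $|L:ZE|$ is small;
\item $E\leq\GL(n,q)$ is a central product of at most $\log_2n$ quasisimple groups, each of Lie type in characteristic $p$ and in no other characteristic, and $Z(E)\leq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard structure of primitive linear groups (see, for example,~\cite{GMP}). A maximal abelian normal subgroup $Z$ is cyclic and spans a field $\F_q$. Let $n=\dim_{\F_q}V$ and $L_0=C_L(Z)$. Then $n$ and $|L:L_0|$ are at most $\log_2|V|$. The Fitting subgroup $F$ of $L_0$ satisfies $|F:Z|\leq n^2$, there are at most $\log_2n$ components of $L_0$, and $C_{L_0}(F^*(L_0))=Z$. At most $(n^4)^{2\log_2n}$ automorphisms of $F$ centralise $Z$. Together with Lemma~\ref{facts}(i), this shows that the product of $Z$ and all the components has index at most $\exp(O((\log\log|V|)^2))$ in $L$, which is small.

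By Lemma~\ref{facts}(ii), the product of the components that are sporadic, or of Lie type in some characteristic other than $p$, is small. So is the product of the alternating components of degree at most $(\log_2|V|)^{2/3}$.

Suppose there is an alternating component of larger degree $j$. Then $n<j^{3/2}$, so by Lemma~\ref{facts}(iii) the component is $\A_j$, and $V$ is a sum of copies of its fully deleted permutation module. The subgroup $\A_{j-2}$ has a nonzero fixed space of size at most $|V|^{2/(j-2)}$, and has at most $j^2\log_2n$ conjugates in $L$, where $j\leq n+2$. So $L$ has an orbit of small length on nonzero vectors, a contradiction.
\end{proof}

In what follows a group of Lie type is defined over $\F_q$, of characteristic $p$, and we write $[j]=(q^j-1)/(q-1)$.

\begin{proposition}\label{AS}
Suppose that $L\in\{G_\Delta^\Delta,G^\Sigma\}$ is almost simple, with socle $T$, degree $\nu$ and point stabiliser $H$. Then, up to automorphisms of $T$, one of the following holds.
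\begin{enumerate}[\rm(a)]
\item $T=\A_j$ acts on points or on pairs.
\item $T$ has Lie rank one, $H\cap T$ is a Borel subgroup, and $a$ is a power of $p$.
\item $T=\PSL(n,q)$, with $n\geq3$, acts on $1$-spaces, and $a\mid q[n-1]$.
\item $T=\PSL(n,q)$, with $n\geq5$ odd, acts on $2$-spaces, and $a\mid q[n-2]\gcd(q+1,\frac{n-3}2)$; or $T=\POm^+(10,q)$ acts on a family of totally singular $5$-spaces, and $a\mid q[5]$.
\item Case {\rm(2)} of Lemma~$\ref{large}$ holds, and $\nu=w(w+\eps)/2$ with $w=q^n$ (where $n=3$ for $G_2$). If $q>2$, then $a$ divides a small multiple of $w-\eps$.
\item $T$ is of Lie type and bounded rank, and \eqref{smallH} holds.
\end{enumerate}
In {\rm(e)} and {\rm(f)} we have $p\nmid a$. In {\rm(d)}, and in {\rm(e)} with $q>2$, we have $a\preceq\nu^{1/2}$.
\end{proposition}

\begin{proof}
Recall that $a^2>\nu$, and that $a$ divides the size of every $H$-invariant set omitting the point fixed by $H$. If $u\in L\setminus H$, then $C_H(u)$ fixes two points, so $a\leq|u^L|$. As $\nu\to\infty$, the group $T$ is not sporadic.

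\textbf{Case 1:} $T=\A_j$.

Taking $u$ to be a $3$-cycle gives $\nu<j^6$. By \cite[Section~5.2]{DM}, $H$ is the stabiliser of an $i$-set with $i\leq6$. The subdegree $i(j-i)$ then forces $i\leq2$.

\textbf{Case 2:} $P=H\cap T$ is parabolic.

Suppose first that $P$ is conjugate to its opposite. The conjugates opposite to $P$ form an $H$-invariant set of size $|O_p(P)|$, so $a$ is a power of $p$. In rank one this is (b). In higher rank, take a simple reflection $s$ outside $P$, with root subgroup of order $q_s\leq q^3$. The $P$-orbit of length $|PsP|/|P|$ has $p$-part $q_s$, and $H$ fuses it with at most two others. So $a\leq3q_s$, whence $q\to\infty$. But then $\nu>|O_p(P)|\geq qq_s^2>a^2$, a contradiction.

Otherwise $T$ is linear, or $\POm^+(2j,q)$ with $j\geq5$ odd, or $E_6(q)$. For $\PSL(n,q)$ on $i$-spaces with $i<n/2$, the case $i=1$ is (c). If $i\geq2$, then $\nu>q^{i(n-i)}$ and there is a subdegree $q[i][n-i]<4q^{n-1}$. Hence $i=2$ or $(n,i)=(7,3)$. In the latter case the further subdegree $q^9[4]$ gives $a\mid q[4]$, so $a^2<\nu$. For $i=2$ the nontrivial subdegrees are $q(q+1)[n-2]$ and $q^4[n-2][n-3]/(q+1)$. For even $n$ their greatest common divisor is $q[n-2]/(q+1)<\nu^{1/2}$, and for odd $n$ it is as in (d).

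For $\POm^+(2j,q)$ on totally singular $j$-spaces, $\nu>q^{j(j-1)/2}$. The subdegrees $q[j][j-1]/(q+1)$ and $q^{(j-1)(j-2)/2}[j]$ give $a\mid q[j]$, so $j=5$. For $E_6(q)$ with Levi factor of type $D_5$, we have $\nu>q^{16}$, while the subdegrees $q(q^3+1)[8]$ and $q^8(q^4+1)[5]$ give $a\mid q(q^4+1)$. With Levi factor of type $A_1A_4$, we have $\nu>q^{25}$ and a subdegree $q[4][5]$. Both contradict $a^2>\nu$.

\textbf{Case 3:} $T$ is of Lie type and $H\cap T$ is not parabolic.

Here $p\mid\nu$, by Lemma~\ref{facts}(iv) and the Borel--Tits theorem, so $p\nmid a$. If $T$ is classical of dimension $n\to\infty$, taking $u$ to be a long root element gives $\nu\leq q^{O(n)}$. So, whatever the rank, either (f) holds or we are in one of the cases (1)--(3) of Lemma~\ref{large}.

In (1), either $q\to\infty$ or $n\to\infty$, and $i$ is bounded. Suppose $H$ is the stabiliser of a nondegenerate $i$-space $W$, and let $\Gamma$ be the set of subspaces of $W^\perp$ isometric to $W$. In the linear case, where $H$ fixes $\{W,U\}$ with $\dim W=i$, let $\Gamma$ consist of the pairs $\{W',U'\}$ with $W'\leq U$ and $W\leq U'$. Then $\Gamma$ is nonempty and $H$-invariant, so $a\leq|\Gamma|_{p'}$. Moreover $|\Gamma|$ is given by the formula for $\nu$ in dimension $n-i$. Let $\phi$ be the product of the factors $1\pm q^{-j}$ in the order formula for the isometry group of $W$. Up to a factor $1+o(1)$, the ratio $|\Gamma|_{p'}^2/\nu$ is at most
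\[
\frac{q^{-2i^2}}{\phi},\qquad\frac{q^{-i^2}}{\phi},\qquad\frac{2q^{-i^2}}{\phi},\qquad\frac{q^{1-i^2}}{2\phi},
\]
according as $T$ is linear or unitary, symplectic, orthogonal with $q$ even, or orthogonal with $q$ odd. In the middle two cases $i$ is even. Each expression is at most $1/2$, contradicting $a^2>\nu$.

It remains in (1) to consider a nonsingular $1$-space $W$, with $q$ even and $n=2j\geq6$. Here $\nu=q^{j-1}(q^j-\eps)$, and $W^\perp$ contains $q^{2j-2}-1$ other nonsingular $1$-spaces. As $\nu-1\equiv q\pmod{q^{j-1}+\eps}$, we get $a\mid q^{j-1}-\eps$, and again $a^2<\nu$.

In (2) we have $\nu-1=(w-\eps)(w+2\eps)/2$. For $q>2$, the group $\Sp(2n,q)$ has a subdegree $q^{n-1}(w-\eps)$. For $G_2(q)$, the number $\gcd(\nu-1,|H|)$ divides a small multiple of $q^3-\eps$. So (e) holds.

In (3), $a$ divides $\gcd(\nu-1,|H|)$. Now $\gcd(\nu-1,\Phi_i(q))$ is bounded unless the polynomial $P$ takes the value $z$ at a primitive $i$th root of unity. Discarding from $|H|$ the cyclotomic factors that fail this test, we obtain $a\preceq R(q)$, with $R$ as in Table~\ref{tab}. In each row $2\deg R<\deg P$, a contradiction.
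\end{proof}

\subsection{A nontrivial kernel}

In this subsection we assume $K\neq1$. Then $K$ is transitive on $\Delta$, so Lemma~\ref{kernel} applies. In particular $t\leq\lambda/\omega$. Put $Q=G_\Delta^\Delta/K^\Delta$, and let $M$ be the socle of $G^\Sigma$.

\begin{lemma}\label{Nsize}
We have $|Q|\gg\rho^{1/3}$, and $G_\Delta^\Delta$ is affine, say of degree $c=p^e$. Every minimal normal subgroup $N$ of $G$ contained in $K$ is an elementary abelian $p$-group with $|N|<\rho^{12}$.
\end{lemma}

\begin{proof}
The number $\theta$ of blocks meeting $\Delta$ in the set $B\cap\Delta$ does not depend on $B$, so it divides $\lambda$. The $G_\alpha$-orbit of $B\cap\Delta$ has length $\rho\lambda/\theta\geq\rho$. It is a union of at most $|Q|$ orbits of $K_\alpha$, each of length at most $t$. So $|Q|\geq\rho/t>\omega\gg\rho^{1/3}$. By Lemma~\ref{facts}(i), $G_\Delta^\Delta$ is not almost simple. Hence it is affine, $N$ is abelian, and $N^\Delta$ is regular.

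To bound $n=\dim N$ we use the submodularity argument familiar from Harder--Narasimhan filtrations. For $A\leq N$ put
\[
f(A)=\sum_{\Gamma\in\Sigma}\dim A^\Gamma-\frac{de}{n}\dim A .
\]
Then $f$ is $G$-invariant, $f(0)=f(N)=0$, and $f(A+A')+f(A\cap A')\leq f(A)+f(A')$. So the subspaces minimising $f$ are closed under sums. The largest of them is $G$-invariant, and therefore $f\geq0$.

On each of the $m>d/2$ parts meeting $B$, the group $N_B$ induces a group of order at most $\ell<c^{1/2}$. Thus $0\leq f(N_B)<de(3/4-(\dim N_B)/n)$. It follows that $|N|<|N:N_B|^4\leq b^4<\rho^{12}$.
\end{proof}

\begin{lemma}\label{cross}
Suppose $M$ is neither a $p$-group nor of Lie type in characteristic $p$. Then $M$ is abelian. Moreover, every $N$ as in Lemma~$\ref{Nsize}$ is semiregular, and $M$ is not $G$-isomorphic to a chief factor of $G/C_G(N)$.
\end{lemma}

\begin{proof}
The group $G^\Sigma=G/K$ acts by conjugation on ${\rm End}_K(N)$, an $\F_p$-space of dimension $O(\log^2\rho)$. We claim that $M$ acts trivially. If $M$ is of Lie type, this follows from Lemma~\ref{facts}(ii). If $M=\A_j$, it follows from Lemma~\ref{facts}(iii), since $j>d^{1/2}$ by Proposition~\ref{AS}. If $M$ is abelian and acts nontrivially, then there is a nonempty $G$-invariant set $\Omega$ of $O(\log^2\rho)$ nontrivial characters of $M$. Now
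\[
\sum_{1\neq u\in M}\ \sum_{\chi\in\Omega}\chi(u)=-|\Omega| ,
\]
and the inner sum is an algebraic integer that is constant on $G_\Delta$-orbits. So $a$ divides $|\Omega|$, which is impossible. This proves the claim.

By Clifford's theorem $N$ is a completely reducible $K$-module, so $N_{(\Delta)}$ is the kernel of a $K$-endomorphism. By the claim, $N_{(\Delta)}$ is normalised by a group transitive on $\Sigma$. Hence $N_{(\Delta)}=1$ and $N$ is semiregular.

Let $C=C_G(N)$. The group $G/C\leq\GL(N)$ contains the linear group $G_\alpha^\Delta$, so Lemma~\ref{linear} applies to it. Thus each of its chief factors is small, or has a centraliser of small index, or is a product of groups of Lie type in characteristic $p$. None of these describes $M$. In particular $C\nleq K$, so $M\leq C^\Sigma$.

Finally $G=CG_\Delta$ and $C_\Delta^\Delta=N^\Delta$, so $Q$ is a quotient of $G/KC$. If $M$ were nonabelian, then $|Q|\leq|\Out(M)|$ would be small, contrary to Lemma~\ref{Nsize}.
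\end{proof}

\begin{lemma}\label{grid}
The socle $M$ is a $p$-group or is of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{cross}, $M$ is an abelian $p_1$-group for a prime $p_1\neq p$. Keep the notation $N$ and $C$.

We first find a second invariant partition. The group $N_1=C\cap K$ induces the same group as $N$ on each part, so it is an abelian $p$-group. Let $J$ be the preimage of $M$ in $C$, so that $J/N_1\cong M$. Suppose that $[N_1,J]$ contains a minimal normal subgroup $N'$ of $G$. By coprime action $J$ does not centralise $N'$, so $M$ is a chief factor of $G/C_G(N')$, contrary to Lemma~\ref{cross}. Hence $[N_1,J]=1$, and we may identify $M$ with the normal subgroup $O_{p_1}(J)$ of $G$.

Now $N\times M$ is regular on points, and the $M$-orbits form an invariant partition $\Sigma'$. For $\Sigma'$ the roles of $c$ and $d$, and of $x$ and $y$, are interchanged. Define $\Delta'$, $K'$, $t'$ and $\omega'$ accordingly. The situation is symmetric, so we may assume $x\leq y$. We have $Q\cong G_\alpha/(K_\alpha\times K'_\alpha)$, whence $\rho\lambda=r\leq tt'|Q|\leq\lambda^2|Q|/(\omega\omega')$. By Lemma~\ref{omega},
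\begin{equation}\label{Qbig}
|Q|>\omega\omega'\gg\max(d^{1/2},x^2).
\end{equation}

Apply Lemma~\ref{linear} to the group $L$ induced by $G_\alpha$ on $M$, obtaining $d=q^n$, $Z$ and $E$. The group $Q$ is a quotient of $L$, and also of the group induced by $G_\alpha$ on $N$. By Lemma~\ref{linear} for the latter group, the nonabelian composition factors of $E$ that survive in $Q$ have small total order. Hence $|Q|\preceq q$, and \eqref{Qbig} gives $n\leq2$.

If $E=1$, then $m$ divides $|G^\Sigma|$, which divides a small multiple of $d(d-1)$. This contradicts $\omega_0\gg\rho^{1/3}$. So $n=2$, and by Dickson's theorem $E=\SL(2,q_0)$ for a subfield $\F_{q_0}$ of $\F_q$. By~\eqref{Qbig} we have $x\preceq q^{1/2}$, so $q^{3/2}\preceq(d-1)/x\leq a$.

The $(q_0+1)(q-1)$ nonzero vectors fixed by some Sylow $p_1$-subgroup of $E$ form an $L$-invariant set. So $a$ divides $(q-1)\gcd(q_0+1,q+1)$, which is $O(q^{4/3})$ unless $q_0=q$. Therefore $E=\SL(2,q)$, and its image in $Q$ is trivial. Hence $K'_\alpha$ is transitive on $\Delta'\setminus\{\alpha\}$, and the $t'$ images of $B$ under $K'_\alpha$ cover $\Delta'$. This gives $t'x\geq d-1$, that is, $t'\geq\rho>\lambda$, a contradiction.
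\end{proof}

\begin{lemma}\label{samep}
The socle $M$ is of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Otherwise $d$ is a power of $p$. Since $a$ divides $c-1$ and $d-1$, \eqref{sizes} and \eqref{powers} give $c=d$, so $x=y$. Then $\ell=x+1$ divides $c$, and $m=1+xd/\ell$ is coprime to $p$.

The group $X=G_B^\Sigma$ is transitive on the subset $B^\Sigma$ of the affine space $\Sigma$. It fixes the centroid of this subset, which we take as the zero vector. Let $L$ be the stabiliser of zero in $G^\Sigma$. Then $B^\Sigma$ lies in one $L$-orbit, and there are only $d/\ell-2<a$ other nonzero vectors. So $L$ is transitive on nonzero vectors.

Let $I=|L:X|$. Considering the stabiliser in $X$ of a vector of $B^\Sigma$, we see that $d-1$ divides $Im$. By \eqref{gcds}, $I=j(d-1)/(2x+1)$ for some positive integer $j$. By Lemma~\ref{kernel}, $I\leq r/m<\rho^2\ell/(xd)$, so
\[
j<(2x+1)(x+1)/x^3 .
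\]
Thus either $x=1$, or $x\in\{2,3\}$ and $j=1$. If $x=1$, then $p=2$ and $m=2^{e-1}+1$. This does not divide $|\GL(e,2)|$, by Zsigmondy's theorem. Hence $j=1$ and $p\nmid I$.

Since $\omega_0$ is not small, $L\nleq{\rm\Gamma L}(1,d)$. By Hering's theorem (see \cite[Appendix~1]{Lie87}), as $d$ is large, $L$ has a normal quasisimple subgroup $E$, of type $\SL$, $\Sp$ or $G_2$ in characteristic $p$, that is transitive on nonzero vectors. Now $X\cap E$ contains a Sylow $p$-subgroup of $E$, and is proper because $m<d-1$. Lemma~\ref{facts}(iv) gives $O_p(X)\neq1$. But $p\nmid m$, so $O_p(X)$ fixes $B^\Sigma$ pointwise. Since $m>d/2$, this set spans the space, a contradiction.
\end{proof}

\subsection{Completion of the proof}

If $G$ has a nontrivial intransitive normal subgroup, we take $\Sigma$ to be its set of orbits. Then $K\neq1$, and $G^\Sigma$ is almost simple by Lemma~\ref{samep}. Otherwise $K=1$, and $G^\Sigma\cong G$ is not affine, because a normal subgroup of order $d$ would be intransitive on points. So Proposition~\ref{AS} applies to $G^\Sigma$. Let $T$ be its socle and $H=G_\Delta^\Sigma$. The letters (a)--(f) refer to that proposition.

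\begin{lemma}\label{reduce}
The group $G^\Sigma$ is as in {\rm(c)}, {\rm(d)} or {\rm(e)}, and $c$ is a power of the characteristic $p$ of $T$.
\end{lemma}

\begin{proof}
If $c$ is a power of $p$, then $p\nmid a$, which excludes (b).

Suppose $K\neq1$. By Lemmas~\ref{Nsize} and~\ref{samep}, $T$ is of Lie type and $c$ is a power of $p$. Also $p$ divides $m-1=xc/\ell$, so $p\nmid a\omega$. Lemmas~\ref{kernel} and~\ref{omega} give $|H|_{p'}\geq a\omega\gg d^{4/5}$, which excludes (f).

Now let $K=1$, so that $G_\Delta^\Delta$ is a quotient of $H$. We have $|H|\geq cr>cd>d^{3/2}$, which excludes (f). In case (a), $G_\Delta^\Delta$ has socle $\A_i$ with $i=j-1$ or $j-2$, and $a\mid2i$. Proposition~\ref{AS} applied to $G_\Delta^\Delta$ gives $a\mid2(i-1)(i-2)$, so $a\leq4$, a contradiction.

In cases (b)--(e), every abelian chief factor of $H/O_p(H)$ is small or is centralised by $H\cap T$, so it cannot be the socle of $G_\Delta^\Delta$. Hence either $c$ is a power of $p$, or $G_\Delta^\Delta$ is almost simple. Assume the latter. Then $H$ is insoluble, so $G^\Sigma$ is not as in (b). We apply Proposition~\ref{AS} to $G_\Delta^\Delta$, whose socle is a composition factor of $H$.

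Suppose $G^\Sigma$ is as in (c). Then $G_\Delta^\Delta$ has socle $\PSL(j,q)$ with $j=n-1$, and $a\mid q[j]$. If $G_\Delta^\Delta$ is as in (b) or (c), then also $a\mid q[j-1]$. If it is as in (d), then $j$ is odd and $a\mid q(q+1)[j-2]$. In each case $a\mid q$, so $a^2<d$. Thus $G_\Delta^\Delta$ is as in (f). Then $a\mid[j]$, so $c<a^3/d\ll q^{2j-3}$. Since $j^2-1>\frac52(2j-3)$, this contradicts the inequality $|G_\Delta^\Delta|<c^{5/2}$ given by~\eqref{smallH}.

Suppose $G^\Sigma$ is as in (d) or (e). In (e) the rank is bounded, because orthogonal groups of unbounded rank do not occur in Proposition~\ref{AS}; so $q$ is not small. In both cases $a\preceq d^{1/2}$, and $c\preceq a$ by \eqref{border}. This leaves only (b) and (c) for $G_\Delta^\Delta$. If $G^\Sigma$ is as in (d), then $c\leq[n-2]$ or $c=[5]$ respectively, and $c^2<d$, contrary to \eqref{sizes}. If $G^\Sigma$ is as in (e), then $p\nmid a$. So $G_\Delta^\Delta$ is as in (c) with $a<c/q$, contrary to $c\preceq a$.
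\end{proof}

Write $c=p^e$, and note that $p\nmid a$. We rule out the three remaining possibilities.

\medskip
\textbf{Case 1:} $G^\Sigma$ is as in (d).

For $\POm^+(10,q)$ we get $a\mid[5]$, so $a^2<d$. For $\PSL(n,q)$, the number $a$ divides a small multiple of $\gcd(c-1,q^{n-2}-1)$. Also $q^{n-2}<d^{1/2}<a$, and $c\preceq a$ by \eqref{border}. So \eqref{powers} gives $c=q^{n-2}<a$, a contradiction.

\medskip
\textbf{Case 2:} $G^\Sigma$ is as in (e).

If $q=2$, then $a$ divides both $2^e-1$ and $(2^n-\eps)(2^{n-1}+\eps)$, and $e<4n$. Since $\gcd(e,2n)\gcd(e,2n-2)\leq2e$, one of the two factors has a small greatest common divisor with $a$. So in all cases $a$ divides a small multiple of $w-\eps$, or $q=2$ and $a$ divides a small multiple of $w/2+\eps$.

Hence $w\ll a\preceq w$, and $c\preceq a$ by \eqref{border}. By \eqref{powers}, either $c=w/2<d^{1/2}$, which is impossible, or $\eps=+$ and $c=w$. Then $\rho=(w-1)/y$ and $x=y(w+2)/2$, so $xy<\rho$ forces $y=1$. Now $\gcd(x+1,d)\leq12$ and $\gcd(\sigma,a)\leq7$. So \eqref{kbound} gives $k\ll\lambda$, whereas $k>d\gg\rho^2$.

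\medskip
\textbf{Case 3:} $G^\Sigma$ is as in (c).

Here $a$ divides $c-1$ and $q^{n-1}-1$, so $c=q^{n-1}$ by \eqref{sizes} and \eqref{powers}. Thus $x/y=(d-1)/(c-1)=q/(q-1)$, say $x=hq$ and $y=h(q-1)$. Since $\ell=h(q-1)+1$ divides $xc=hq^n$, it is a power of $p$ congruent to $1$ modulo $q-1$. Hence, for some $i$ with $1\leq i<n-1$,
\[
\ell=q^i,\qquad x=q[i],\qquad\rho=\frac{q^{n-1}-1}{q^i-1},\qquad m=1+[i]q^{n-i}.
\]
If $i=1$, then $m=q^{n-1}+1$, which does not divide $|{\rm P\Gamma L}(n,q)|$ by Zsigmondy's theorem. So $i\geq2$. Then $xy<\rho$ gives $n\geq7$, and $b<\rho^3<3q^{3n-9}$.

Let $X=G_B^\Sigma$ and $Y=X\cap T$. Then $1<|T:Y|<3q^{3n-9}$. Since $p\nmid m$, the group $O_p(Y)$ fixes all $m>d/2$ elements of $B^\Sigma$, so $O_p(Y)=1$. By the list in~\cite{AB}, a maximal subgroup of $T$ of index less than $3q^{3n-9}$ is parabolic, so $Y$ is reducible.

Let $W$ be any proper nonzero $Y$-invariant subspace, of dimension $j$ say. Then $Y$ meets the unipotent radical of $T_W$ trivially, so its image in the Levi quotient has index less than $3q^{3n-9-2j(n-j)}$. This forces $j\in\{1,n-1\}$. The index is then less than $3q^{n-7}$, which is below the minimal degree $[n-1]$ of $\PSL(n-1,q)$. So the image contains $\SL(n-1,q)$. As $Y$ fixes no subspace of dimension $2$ or $n-2$, the subspace $W$ is the only $Y$-invariant one of its dimension. Hence $X$ fixes $W$.

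If $W$ is a hyperplane, then the $X$-orbit $B^\Sigma$, having more than $d/2$ elements, lies outside $W$. This gives $m\leq q^{n-1}$, which is false. If $W$ is a $1$-space, then $X$ is transitive on the $[n-1]$ two-dimensional subspaces containing $W$, so $[n-1]$ divides $m$. It also divides $d-1$, and hence divides $\sigma$ by \eqref{gcds}. But $\sigma\leq xy+2<\rho<[n-1]$.

\medskip
Hypothesis~\ref{H} is therefore untenable, and Theorem~\ref{Th1} follows.\qed

\section{Proof of Theorem \ref{Th2}}\label{sec4}

Suppose that $\D$ and $G$ exist, and write $q=2^e\geq4$. We use the notation of Section~\ref{sec2}. Here $a=\rho=\lambda$ and $r=\lambda^2$. From $q\lambda=k=\sigma+\lambda xy$ and $\sigma\leq xy+2<2\lambda$ we get $\sigma=\lambda$ and $xy=q-1$. So $\{x,y\}=\{1,q-1\}$, and every nontrivial invariant partition has one of two types:
\[
\text{I: }(c,d,\ell,m)=(q^2,\,q+2,\,q,\,q+1),\qquad\text{II: }(c,d,\ell,m)=(q+2,\,q^2,\,2,\,q\lambda/2).
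\]
By Lemma~\ref{adiv}, $G_\Delta^\Delta$ and $G^\Sigma$ are primitive and $\lambda$-divisible.

\medskip\noindent
\textit{Claim 1:}\quad The one of these groups that has degree $q^2$ is affine. Moreover $G_{(\Delta)}\neq1$, and $K^\Delta$ is primitive and not regular.

\smallskip\noindent
\textit{Proof of Claim:}\quad A product action with $q^2=w^j$ and $j\geq2$ would give $\lambda\mid j(w-1)$, although $j,w\leq q$. By Guralnick's list of simple groups with a subgroup of prime power index~\cite{Gur}, an almost simple primitive group of degree $q^2$ contains $\A_{q^2}$, since $q^2-1$ is not a prime power. But then $B\cap\Delta$ or $B^\Sigma$ would have at least $\binom{q^2-1}{q-1}>r$ images under $G_\alpha$. So the group is affine.

The order of $2$ modulo $\lambda$ is $2e$. Hence $\lambda^2$ does not divide $|\GL(2e,2)|$, and the elements of order $\lambda$ in this group are irreducible. Nor does $\lambda^2$ divide $(q+2)!$. Since $r=\lambda^2$ divides $|G_\Delta|$, it follows that $\lambda$ divides both $|K|$ and $|G_{(\Delta)}|$. So $K^\Delta$ contains the socle of $G_\Delta^\Delta$ and an element of order $\lambda$. In either type this makes it primitive and not regular.\qed

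\medskip
The next step follows the idea of \cite[Section~3, Claim~3]{DLPX}.

\medskip\noindent
\textit{Claim 2:}\quad $K_{(\Delta)}=1$.

\smallskip\noindent
\textit{Proof of Claim:}\quad Otherwise the normal subgroup $K_{(\Delta)}$ of $K$ is transitive on some part $\Gamma$, by Claim~1. Take a block through $\alpha$ that meets $\Gamma$. Its $K_{(\Delta)}$-orbit covers all points of $\Gamma$ equally often, so the length of this orbit is a multiple of $c/\ell\in\{q,(q+2)/2\}$. The length also divides $t$, which divides the prime $\lambda$ by Lemma~\ref{kernel}. This is a contradiction.\qed

\medskip
By the two claims, $C=C_G(K)$ contains $G_{(\Delta)}\neq1$. A primitive group that is not regular has trivial centraliser in the symmetric group, so $C_\Delta$ acts trivially on $\Delta$. Thus $C\cap K=1$, the group $C$ is transitive on $\Sigma$, and each $C$-orbit meets each part in exactly one point. So the $C$-orbits form an invariant partition $\Sigma'$ whose type differs from that of $\Sigma$.

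Both types therefore occur, and we may take $\Sigma$ to have type I. Then $N=O_2(K)$ is regular on $\Delta$, and hence on $\Sigma'$. The $cr/\ell=q\lambda^2$ blocks meeting $\Delta$ form a union of $N$-orbits of length $|N:N_B|$. So $|N:N_B|$ divides $q$, and $q$ divides $|N_B|$. But $N_B$ acts semiregularly on the $q\lambda/2$ parts of $\Sigma'$ that meet $B$, and $q$ does not divide $q\lambda/2$. This contradiction proves Theorem~\ref{Th2}.\qed

\end{document}
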